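\documentclass[10pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand \NN{\mathbb{N}}
\newcommand \ZZ{\mathbb{Z}}
\newcommand \TT{\mathbb{T}}
\newcommand \Iso{{\rm Iso}}
\newcommand {\gen}[1]{\left\langle #1 \right\rangle}

\begin{document}

\title[Short proofs of Malicki's theorems]{Short proofs of Malicki's theorems on abelian pro-countable groups and their actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short, elementary proofs of two theorems of M.~Malicki. The first says that every non-locally compact, abelian, pro-countable Polish group has a quotient containing an infinite product of infinite discrete groups. The second says that an abelian quotient of a Polish group of isometries of a locally compact separable metric space is locally compact iff all its orbit equivalence relations are reducible to equivalence relations with countable classes. We also correct a supplementary assertion about torsion groups in the original statement of the first theorem.
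\end{abstract}

\maketitle

\section{Introduction}

An abelian Polish group is \emph{quasi-countable} if it is isomorphic to a closed subgroup of a countable product of countable discrete groups. The same groups are known as abelian pro-countable groups and as abelian non-archimedean groups. The obvious non-locally compact examples are the products $\prod_n K_n$ of infinite discrete groups. M.~Malicki \cite[Theorem 17]{Ma} showed that these account for every failure of local compactness in the class: if $G$ is not locally compact, then such a product is a closed subgroup of some quotient $G/L$.

His proof uses Kulikov's theorem, the structure of divisible groups, and the theory of direct sums of cyclic groups. We know of no other proof. The closest result is due to L.~Ding and S.~Gao \cite{DiGa}, who find $\ZZ^\NN$ or $(\bigoplus_\NN \ZZ(p))^\NN$ as a subquotient of any group in the class that induces a non-Borel orbit equivalence relation. This leaves out groups such as $\ZZ(p^\infty)^\NN$.

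The proof given here needs no structure theory, only the fact that homomorphisms into Pr\"ufer groups extend. Apart from two easy cases, small open subgroups turn out to be intersections of subgroups of finite index in a fixed open subgroup. A single recursion, like the usual construction of a biorthogonal system, then produces the product. The easy cases and the bookkeeping of the recursion follow \cite[Corollary 12, Theorem 16, Lemma 15]{Ma}. What is new is the use of subgroups of finite index in place of cyclic decompositions.

Malicki applied his theorem to a question of A.~Kechris. By \cite{Ke}, orbit equivalence relations of locally compact Polish groups are reducible to equivalence relations with countable classes, and the question is whether this characterizes local compactness. The answer in \cite[Theorem 22]{Ma} is positive for abelian groups $H/L$, where $H$ is a Polish group of isometries of a locally compact separable metric space. Later, Kechris, Malicki, A.~Panagiotopoulos and J.~Zielinski \cite{KMPZ} found a shorter argument, which also covers non-abelian groups. It combines the Gao--Kechris description of isometry groups \cite{GaKe}, the existence of free measure preserving actions, and a theorem of J.~Feldman and A.~Ramsay \cite{FeRa}. To reach quotients $H/L$, both arguments need a theorem of A.~Kwiatkowska and S.~Solecki \cite{KwSo}, whose work relies on the solution of Hilbert's fifth problem.

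We prove Malicki's second theorem without any of these results, and without the first theorem. We map $H/L$ injectively into the infinite-dimensional torus and apply a Baire category argument to the action by translations. The idea of using this action comes from \cite[Section 3(B)]{KMPZ}, where it is applied to Banach spaces and credited to the referee. Our argument does not cover the non-abelian groups of \cite{KMPZ}.

Let us mention one correction. In \cite[Theorem 17]{Ma} it is added that one can take $L=\{0\}$ in two situations: when arbitrarily small elements generate infinite discrete groups, and when $G$ is torsion. We prove the first assertion, and determine exactly when $L=\{0\}$ is possible. The second is false (Example \ref{exTor}), but it becomes true if $L$ is only required to be compact (Proposition \ref{prTor}). All references to \cite{Ma} are to its arXiv version.

\section{Notation and basic facts}

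Abelian groups are written additively, $G[m]=\{g \in G: mg=0\}$, and $\TT=\mathbb{R}/\ZZ$. The notation $\prod_n K_n \leq G$ means that $G$ has a closed subgroup topologically isomorphic to $\prod_{n \in \NN} K_n$. Recall that quotients of Polish groups by closed normal subgroups are Polish, that Polish subgroups are closed, and that every abelian Polish group has a compatible metric which is invariant and complete (see \cite[Chapter 2]{Gao}).

The Pr\"ufer group $\ZZ(p^\infty)$ always carries the discrete topology. Its proper subgroups are finite. It is divisible, so a homomorphism into $\ZZ(p^\infty)$ from a subgroup of an abelian group extends to the whole group \cite[Theorem 21.1]{Fu}. If the subgroup is open and the homomorphism is continuous, then the extension has open kernel, so it is continuous too.

An abelian Polish group $G$ is quasi-countable iff it has a neighborhood basis at $0$ formed by open subgroups $G_0 \geq G_1 \geq \ldots$. We call such a sequence a \emph{chain}. When a chain is chosen recursively, it is understood that $G_{n+1}$ is taken inside $G_n$ and inside the $n$th member of a fixed neighborhood basis. Completeness has two consequences.

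\begin{enumerate}
\item[(A)] If $(G_n)$ is a chain and $g_n \in G_n$, then $\sum_{n \geq m} g_n$ converges to an element of $G_m$, for every $m$.
\item[(B)] If $G$ is not locally compact, then every open subgroup $U$ has an open subgroup of infinite index. Otherwise $U$ would be totally bounded, and hence compact.
\end{enumerate}

For a continuous action $\alpha$ of a Polish group on a Polish space, $E_\alpha$ is the relation of lying in the same orbit. Given equivalence relations $E$, $F$ on Polish spaces $Y$, $Z$, we call $E$ \emph{reducible} to $F$ if some Borel $f:Y \rightarrow Z$ satisfies $yEy' \Leftrightarrow f(y)Ff(y')$ for all $y,y' \in Y$. The isometry group $\Iso(X)$ carries the topology of pointwise convergence.

The following three theorems are used only in Section 4. As in \cite{Ma}, the first supplies the previously known direction of the characterization of local compactness.

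\begin{theorem}[Kechris \cite{Ke}]
\label{thKe}
If $\alpha$ is a continuous action of a locally compact Polish group on a Polish space, then $E_\alpha$ is reducible to a Borel equivalence relation with countable classes.
\end{theorem}

\begin{theorem}[see {\cite[Theorem 22.17]{HeRo}}]
\label{thChar}
Continuous homomorphisms into $\TT$ separate the points of every locally compact Hausdorff abelian group.
\end{theorem}

\begin{theorem}[see {\cite[18.1, 15.2, 21.6, 8.38]{Ke2}}]
\label{thDST}
Let $f:Y \rightarrow Z$ be a map between Polish spaces.
\begin{enumerate}
\item If $f$ is Borel, it has a right inverse $f[Y] \rightarrow Y$ that is measurable with respect to the $\sigma$-algebra generated by analytic sets.
\item If $f$ is Borel and injective, it maps Borel sets to Borel sets.
\item If $f$ is measurable with respect to the $\sigma$-algebra generated by analytic sets, then it is Baire measurable, and so its restriction to some dense $G_\delta$ set is continuous.
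\end{enumerate}
\end{theorem}

\section{Main results}

Throughout this section $G$ is an abelian quasi-countable group. We begin with one way of finding a product in $G$, and one way of finding it in a quotient.

\begin{lemma}
\label{leSub}
There are infinite discrete groups $K_n$ with $\prod_n K_n \leq G$ iff every open subgroup of $G$ contains an infinite discrete subgroup.
\end{lemma}

\begin{proof}
The condition is necessary because every neighborhood of $0$ in $\prod_n K_n$ contains one of the factors. Conversely, use it to choose recursively a chain $(G_n)$ and infinite groups $K_n \leq G_n$ with $K_n \cap G_{n+1}=\{0\}$. By (A), $\psi(x)=\sum_n x(n)$ defines a homomorphism $\prod_n K_n \rightarrow G$. If $x(n)$ is the first non-zero coordinate of $x$, then $\psi(x) \in G_n \setminus G_{n+1}$. Hence
\[ \psi^{-1}[G_m]=\{x : x(n)=0 \mbox{ for } n<m\} \]
for every $m$. So $\psi$ is a topological isomorphism onto its image, which is Polish and therefore closed.
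\end{proof}

\begin{lemma}
\label{leQuot}
Let $(G_n)$ be a chain in $G$, let $H \leq G$ be closed, and let $\phi_n:H \rightarrow K_n$ be homomorphisms into discrete groups such that
\[ \phi_n[H \cap G_n]=K_n, \qquad \phi_n[H \cap G_{n+1}]=\{0\}. \]
Then $\prod_n K_n \leq G/L$ for some closed $L \leq G$.
\end{lemma}

\begin{proof}
Each $\phi_n$ has open kernel, so $\phi=(\phi_n): H \rightarrow \prod_n K_n$ is continuous. Given $y \in \prod_n K_n$, choose recursively $h_n \in H \cap G_n$ with
\[ \phi_n(h_n)=y(n)-\phi_n(h_0+\ldots+h_{n-1}). \]
By (A), $h=\sum_n h_n \in H$ satisfies $\phi(h)=y$. If $y(n)=0$ for $n<m$, we can take $h_n=0$ for $n<m$, and then $h \in G_m$. Thus $\phi$ is surjective and open. For $L=\ker \phi$, it identifies the closed subgroup $H/L$ of $G/L$ with $\prod_n K_n$.
\end{proof}

The next lemma is the main step.

\begin{lemma}
\label{leMain}
Suppose that $G$ is not locally compact, has no infinite discrete subgroup, and has no continuous homomorphism onto a Pr\"ufer group. Then $\prod_n K_n \leq G/L$ for some closed $L \leq G$ and infinite discrete groups $K_n$.
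\end{lemma}

\begin{proof}
Every open subgroup $U \leq G$ has two properties.
\begin{enumerate}
\item[(a)] $G/U$ is torsion.
\item[(b)] For each $g \in G \setminus U$ there is a subgroup $V \geq U$ of finite index in $G$ with $g \notin V$.
\end{enumerate}
Indeed, an element of infinite order modulo $U$ would generate an infinite discrete group, which proves (a). In (b), the group $\gen{g+U}$ is non-trivial and cyclic, so it has a non-zero homomorphism into some $\ZZ(p^\infty)$. Extend it to $G/U$. The resulting continuous homomorphism $G \rightarrow \ZZ(p^\infty)$ is not onto, so its image is finite. Let $V$ be its kernel.

By (B), there is a chain $(G_n)$ with every $G_n/G_{n+1}$ infinite. Let $k \mapsto n_k$ be a map $\NN \rightarrow \NN$ that takes every value infinitely often. We choose elements $g_k \in G_{n_k}$ and subgroups $V_k \geq G_{n_k+1}$ of finite index in $G$ so that
\begin{equation}
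\label{eqBi}
g_i \in V_k \ \Leftrightarrow \ i \neq k.
\end{equation}
Suppose that this has been done for indices below $k$, and put
\[ W=G_{n_k} \cap \bigcap_{i<k} V_i, \qquad U=G_{n_k+1}+\gen{g_i : i<k}. \]
The image of $W$ in $G/G_{n_k+1}$ is infinite, since $W$ has finite index in $G_{n_k}$. The image of $U$ is finite, by (a). So we can pick $g_k \in W \setminus U$, and (b), applied to $U$ and $g_k$, gives $V_k$.

Now let
\[ A_n=\gen{g_k: n_k=n}, \qquad U_n=\bigcap \{V_k : n_k=n\}, \qquad K_n=(A_n+U_n)/U_n. \]
Then $A_n \leq G_n$ and $G_{n+1} \leq U_n$. By (\ref{eqBi}), the elements $g_k$ with $n_k=n$ are distinct modulo $U_n$, so $K_n$ is infinite. Also by (\ref{eqBi}), $A_m \leq U_n$ for $m \neq n$. Hence the closed subgroup
\[ H=\bigcap_n (A_n+U_n) \]
contains every $A_n$. Reduction modulo $U_n$ is a homomorphism $\phi_n:H \rightarrow K_n$ that maps $A_n \leq H \cap G_n$ onto $K_n$ and vanishes on $H \cap G_{n+1}$. Lemma \ref{leQuot} applies.
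\end{proof}

\begin{theorem}[Malicki]
\label{thMain}
Let $G$ be a non-locally compact, abelian quasi-countable group. There are a closed $L \leq G$ and countably infinite discrete groups $K_n$, $n \in \NN$, such that
\[ \prod_n K_n \leq G/L. \]
One can take $L=\{0\}$ iff every open subgroup of $G$ contains an infinite discrete subgroup. In particular, one can do so if every neighborhood of $0$ contains an element generating an infinite discrete group.
\end{theorem}

\begin{proof}
The assertions about $L=\{0\}$ follow from Lemma \ref{leSub}, and countability of the $K_n$ is automatic because $G/L$ is Polish. So we may assume that some open subgroup $U$ has no infinite discrete subgroup.

\emph{Case 1.} Every open subgroup of $G$ has a continuous homomorphism onto a Pr\"ufer group. Choose recursively a chain $(G_n)$ and surjective homomorphisms $\phi_n:G_n \rightarrow \ZZ(p_n^\infty)$ with $G_{n+1} \leq \ker \phi_n$. Extend each $\phi_n$ to $G$, and use Lemma \ref{leQuot} with $H=G$.

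\emph{Case 2.} Some open subgroup $U'$ has no such homomorphism. Then $U \cap U'$ has none either, since it would extend to $U'$. Apply Lemma \ref{leMain} to the non-locally compact group $U \cap U'$. This suffices, because $(U \cap U')/L$ is a clopen subgroup of $G/L$.
\end{proof}

The rest of this section concerns the assertion about torsion groups and is not needed later. The following group contradicts that assertion, as well as \cite[Lemma 11]{Ma}, on which it is based.

\begin{example}
\label{exTor}
Let
\[ B=\{x \in (\ZZ/4\ZZ)^\NN : x(n) \in \{0,2\} \mbox{ for all but finitely many } n\}. \]
Topologize $B$ by declaring $B[2]=\{0,2\}^\NN$, with its compact product topology, to be an open subgroup. Its index is countably infinite, so $B$ is quasi-countable and not compact. Hence $G=B^\NN$ is quasi-countable and not locally compact, and $4G=\{0\}$.

Let $D \leq G$ be discrete. Then $D[2]$ is a discrete subgroup of the compact group $G[2]=B[2]^\NN$, so it is finite. Since $D/D[2] \cong 2D \leq D[2]$, the group $D$ is finite. Thus $L=\{0\}$ is impossible for $G$.
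\end{example}

\begin{proposition}
\label{prTor}
If the group $G$ in Theorem \ref{thMain} is torsion, then $L$ can be taken compact.
\end{proposition}

\begin{proof}
We are free to replace $G$ by an open subgroup. By the Baire category theorem some $G[m]$, $m \geq 1$, is open, so we assume that $mG=\{0\}$ and argue by induction on $m$. The case $m=1$ is vacuous. Let $p$ be a prime dividing $m$.

Suppose that $G[p]$ is not locally compact. Each open subgroup of $G[p]$ is a vector space over $\ZZ/p\ZZ$, and by (B) it has an open subspace of infinite index. A linear complement of that subspace is infinite and discrete. So we can take $L=\{0\}$.

Otherwise, after passing to an open subgroup of $G$, we have that $G[p]$ is compact. Then compact subsets of $G'=G/G[p]$ have compact preimages in $G$. In particular, the quasi-countable group $G'$ is not locally compact. As $(m/p)G'=\{0\}$, some compact $L' \leq G'$ works for $G'$, and its preimage works for $G$.
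\end{proof}

\section{Applications}

We turn to orbit equivalence relations. The first lemma provides the action.

\begin{lemma}
\label{leTorus}
Let $(X,d)$ be a locally compact separable metric space, let $H \leq \Iso(X)$ be Polish, and let $L$ be a closed normal subgroup of $H$ such that $G=H/L$ is abelian. There is a continuous injective homomorphism $G \rightarrow \TT^\NN$.
\end{lemma}

\begin{proof}
Let $\pi:H \rightarrow G$ be the quotient map, and fix $a \in G \setminus \{0\}$. The closed set $\pi^{-1}(a)$ misses the identity. So there are a finite non-empty $S \subseteq X$ and $\epsilon>0$ such that
\[ \|h\|=\max_{x \in S} d(hx,x) \]
is at least $\epsilon$ on $\pi^{-1}(a)$. Decreasing $\epsilon$, we may assume that the closed $\epsilon$-balls around the points of $S$ are compact. Since $\|hh'\| \leq \|h\|+\|h'\|$ and $\|h^{-1}\|=\|h\|$, the formula
\[ \rho(g,g')=\inf \{\|h\| : \pi(h)=g'-g\} \]
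defines an invariant pseudometric on $G$ with $\rho(0,a) \geq \epsilon$. It is continuous, because its ball
\[ B_r=\{g : \rho(0,g)<r\}=\pi[\{h : \|h\|<r\}] \]
is open for every $r>0$. Moreover,
\[ \rho(\pi(h),\pi(h')) \leq \|h^{-1}h'\|=\max_{x \in S} d(hx,h'x), \]
and the tuples $(hx)_{x \in S}$ with $\|h\|<\epsilon$ lie in a compact subset of $X^S$. Therefore $B_\epsilon$ is totally bounded with respect to $\rho$.

Let $A$ be the abelian metric group obtained from $(G,\rho)$ by identifying points at distance $0$ and completing. The closure of the image of $B_\epsilon$ is a compact neighborhood of $0$ in $A$, and the image of $a$ is non-zero. Applying Theorem \ref{thChar} to $A$, we get a continuous homomorphism $\chi_a:G \rightarrow \TT$ with $\chi_a(a) \neq 0$.

The open sets $\{g : \chi_a(g) \neq 0\}$ cover $G \setminus \{0\}$, so countably many of them do. The corresponding $\chi_a$ are the coordinates of the required map.
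\end{proof}

For reductions to Borel equivalence relations, the next lemma is a special case of the Feldman--Ramsay theorem (see \cite[Theorem 2.1]{KMPZ}). We prove it directly by comparing the two topologies on an orbit. The same comparison underlies G.~Hjorth's notion of a stormy action \cite{Hj}.

\begin{lemma}
\label{leCat}
Let $G$ be an abelian Polish group, let $j:G \rightarrow \TT^\NN$ be a continuous injective homomorphism, and let $\alpha(g,y)=y+j(g)$ for $g \in G$, $y \in \TT^\NN$. If $E_\alpha$ is reducible to an equivalence relation with countable classes, then $G$ is locally compact.
\end{lemma}

\begin{proof}
Let $f$ be a reduction, let $\sigma$ be a right inverse of $f$ given by Theorem \ref{thDST}(1), and put $s=\sigma \circ f$. Since $f(s(y))=f(y)$, the point $s(y)$ lies in the orbit of $y$. On each orbit $f$ takes only countably many values, and so does $s$. Define $c:\TT^\NN \rightarrow G$ by
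\[ c(y)=j^{-1}(y-s(y)). \]
The map $s$ is measurable with respect to the $\sigma$-algebra generated by analytic sets. By Theorem \ref{thDST}(2) applied to $j$, so is $c$. By Theorem \ref{thDST}(3), the restriction of $c$ to some dense $G_\delta$ set $C \subseteq \TT^\NN$ is continuous.

Let $D \subseteq G$ be countable and dense, and pick $y \in \bigcap_{g \in D}(C-j(g))$. The $G_\delta$ set $\{g \in G: y+j(g) \in C\}$ contains $D$, so it is comeager. It therefore has a non-meager subset $A$ on which $g \mapsto s(y+j(g))$ is constant. By the definition of $c$,
\begin{equation}
\label{eqC}
a'-a=c(y+j(a'))-c(y+j(a)) \quad \mbox{for } a,a' \in A.
\end{equation}
As $A$ is somewhere dense, we can fix $a \in A$ and a neighborhood $V$ of $0$ in $G$ with $a+V \subseteq \overline{A}$. We claim that
\begin{equation}
\label{eqV}
\mbox{if } g_n \in V \mbox{ and } j(g_n) \rightarrow 0, \mbox{ then } g_n \rightarrow 0.
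\end{equation}
To see this, choose $a_n \in A$ with $a_n-(a+g_n) \rightarrow 0$. Then $j(a_n) \rightarrow j(a)$. By (\ref{eqC}) and continuity of $c$ on $C$, we get $a_n \rightarrow a$, and so $g_n \rightarrow 0$.

Let $U$ be a neighborhood of $0$ with $U-U \subseteq V$. Since $\TT^\NN$ is compact, every sequence in $U$ has a subsequence $(u_n)$ for which $(j(u_n))$ converges. By (\ref{eqV}), $u_{m_k}-u_{n_k} \rightarrow 0$ whenever $m_k,n_k \rightarrow \infty$. Thus $(u_n)$ is Cauchy, and converges in $G$. It follows that $\overline{U}$ is compact.
\end{proof}

\begin{theorem}[Malicki]
\label{thAct}
Let $X$ be a locally compact separable metric space, let $H \leq \Iso(X)$ be Polish, and let $L$ be a closed normal subgroup of $H$ such that $G=H/L$ is abelian. Then $G$ is locally compact iff, for every continuous action $\alpha$ of $G$ on a Polish space, $E_\alpha$ is reducible to an equivalence relation with countable classes.
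\end{theorem}

\begin{proof}
If $G$ is locally compact, use Theorem \ref{thKe}. For the converse, apply Lemma \ref{leCat} to the homomorphism given by Lemma \ref{leTorus}.
\end{proof}

Every abelian quasi-countable group is a closed group of isometries of a countable set with the discrete metric, so Theorem \ref{thAct} includes \cite[Theorem 21]{Ma}. The proofs in \cite{Ma} pass through a reduction of $E_0^\NN$, the countable power of eventual equality on $2^\NN$, to an orbit equivalence relation of $G$. The proof of Theorem \ref{thAct} above neither needs nor produces such a reduction.

\end{document}
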